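\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{example}{Example}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cint}{c_{\mathrm{int}}}
\newcommand{\osc}{\operatorname{osc}}
\newcommand{\Poi}{\operatorname{Poi}}

\title{Hypothesis Testing for H\"older Densities of Every Order:\\
Sharp Local Minimax Rates at All Confidence Levels}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study goodness-of-fit testing of a density against H\"older alternatives separated from it in total variation. For every smoothness $s>0$ and every null in the interior of the H\"older ball, we determine the local critical radius up to constants, including its dependence on both error probabilities. This proves the formula conjectured by Balakrishnan and Wasserman, without the flatness condition used by Chhor and Carpentier. The optimal test uses only bin counts, which refutes the accompanying conjecture that binning is suboptimal at higher smoothness. It rests on a new multinomial test that is locally minimax at all confidence levels. We also show that, at every null, adapting to unknown smoothness parameters amounts to replacing $n$ by $n/\sqrt{\log\log n}$, and that the interior assumption cannot be dropped.
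\end{abstract}

\section{Introduction}

Given independent observations $Z_1,\dots,Z_n$ from an unknown distribution $P$, a goodness-of-fit test decides whether $P$ is a specified distribution $P_0$. We consider the hypotheses
\begin{equation}\label{eq:test}
H_0: P=P_0\qquad\text{versus}\qquad H_1:\|P-P_0\|_1\ge\epsilon,
\end{equation}
where $P$ is known either to be a multinomial or to have a H\"older density. The smallest $\epsilon$ at which reliable testing is possible is the critical radius. For the uniform density on the unit cube and smoothness $s$, it has order $n^{-2s/(4s+d)}$, and it is attained by a $\chi^2$ test on equal bins \cite{ingster87,aps}.

Other nulls can be much easier or much harder. Valiant and Valiant \cite{vv} described the difficulty of each multinomial null through a truncated $2/3$-norm; see also \cite{bcg,ccmult}. Balakrishnan and Wasserman \cite{bw} obtained the analogue for Lipschitz densities, and the journal version of their paper covers $0<s\le1$. Their 2017 preprint ends with a two-part conjecture about higher smoothness. The first part says that bin-based tests cease to be optimal when the null is not uniform. The second proposes a formula for the local radius, given in \eqref{eq:rho} below. They also ask whether the logarithmic factor lost by their adaptive test is necessary.

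The closest work is that of Chhor and Carpentier \cite{cc}. Using kernel tests, they find the local radius for fixed error probabilities, all $s>0$ and all $L_t$ distances with $1\le t\le2$. They require both the null and the alternatives to satisfy
\begin{equation}\tag{$\star$}
|p(x)-p(y)|\le c_\star\, p(x)+L\|x-y\|^s\qquad\text{for all }x,y,
\end{equation}
with $c_\star<1/2$. This is automatic for $s\le1$. For $s\le2$ it follows from nonnegativity after enlarging $L$ (compare \cite{rsh}). For $s>2$ it is a real restriction: it excludes, for instance, every density with a quadratic zero.

A separate line of work tracks the error probabilities, for uniform or worst-case nulls. Diakonikolas, Gouleakis, Peebles and Price \cite{dgpp} treat multinomials, and Gerber, Han and Polyanskiy \cite{ghp} treat smooth densities. Kim \cite{kim} allows the two errors to differ, and treats the uniform density when $s\le1$. We are not aware of earlier local rates with sharp dependence on the errors, even for multinomials or Lipschitz densities.

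Section~\ref{sec:setup} sets up the problem and summarizes the results. Section~\ref{sec:mult} deals with multinomials. Section~\ref{sec:holder} states and proves the main theorem. The appendices contain the analysis of the multinomial test, the technical lemmas, and the results on adaptation.

\section{Background and Problem Setup}\label{sec:setup}

\subsection{Hypothesis testing and minimax rates}

A test is a measurable function of the sample with values in $[0,1]$, giving the probability of rejection. We fix a level $0<\alpha\le1/4$ and a Type II error $0<\zeta\le1/2$, either of which may depend on $n$, and put
\[
\ell=\log\frac1{\alpha\zeta}>2 .
\]
For a class $\mathcal G$ of distributions, the \emph{local critical radius} $\epsilon_n(p_0,\mathcal G)$ is the infimum of those $\epsilon>0$ for which some level-$\alpha$ test has Type II error at most $\zeta$ at every $p\in\mathcal G$ with $\|p-p_0\|_1\ge\epsilon$. It never exceeds $2$. We use two classes.
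\begin{enumerate}
\item \textbf{Multinomial testing.} The class $\mathcal M$ consists of all distributions on a given finite set.
\item \textbf{H\"older testing.} For $s>0$ let $k=\lceil s\rceil-1$, and for $f$ of class $C^k$ let
\[
[f]_s=\max_{|\iota|=k}\ \sup_{x\ne y}\frac{|D^\iota f(x)-D^\iota f(y)|}{\|x-y\|_2^{s-k}} .
\]
The class $\cH(s,L)$ consists of all probability densities $p$ on $\cX$ with $[p]_s\le L$. The domain $\cX$ is $\R^d$, $[0,\infty)^d$ or $[0,1)^d$. In the last case we assume that the radius $L$ of the class of alternatives is at least $1$.
\end{enumerate}
For multinomials, all constants are universal. For densities, the constants $c,C$ and those implicit in $\asymp,\lesssim,\gtrsim$ depend only on $k$ and $d$, unless stated otherwise. In lower bounds they may also depend on the number $\cint$ introduced in Theorem~\ref{thm:main}.

\subsection{Overview of our results}
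\begin{itemize}
\item Theorem~\ref{thm:mult} gives the local radius, for all $\alpha$ and $\zeta$, of every multinomial whose entries are at most $1/2$.
\item Theorem~\ref{thm:main} gives the local radius of a H\"older density for all $s,L,n,\alpha,\zeta$, without $(\star)$. It proves the second part of the conjecture in \cite{bw} and disproves the first. Example~\ref{ex:tent} shows that its one remaining hypothesis cannot be removed.
\item Theorem~\ref{thm:adapt}, in Appendix~\ref{app:adapt}, gives one test that adapts to all $s$ and $L$ with effective sample size $n/\sqrt{\log\log n}$. It also shows that this is optimal at every null.
\end{itemize}

\section{Testing High-Dimensional Multinomials}\label{sec:mult}

For a null probability vector $q$ and $\tau>0$, define
\[
V_\tau(q)=\sum_i\min\{q_i,\tau q_i^{2/3}\},\qquad
\cE_\tau(q)=V_\tau(q)+\frac{\ell}{n^2\tau^3}+\sqrt{\frac\ell n}.
\]

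\begin{theorem}\label{thm:mult}
There is a universal constant $C_1$ with the following property. For every $q$ and $\tau>0$, there is a test whose two error probabilities are at most $e^{-\ell}$ against all $p$ with $\|p-q\|_1\ge C_1\cE_\tau(q)$. Moreover, if $\max_iq_i\le1/2$, then
\[
\epsilon_n(q,\mathcal M)\asymp\min\Big\{1,\ \inf_{\tau>0}\cE_\tau(q)\Big\}.
\]
\end{theorem}

\noindent\textbf{Remarks:}
\begin{itemize}
\item For bounded $\ell$ this is a form of the rate of \cite{vv}. For the uniform law on $D$ points it gives the rate $(D\ell/n^2)^{1/4}+\sqrt{\ell/n}$ of \cite{dgpp,kim}.
\item Repeating a fixed-level test and taking a majority vote would replace $n$ by $n/\ell$. In the first two terms of $\cE_\tau$, the theorem replaces it only by $n/\sqrt\ell$.
\end{itemize}

\subsection{The $\ell_1$ + sign test}\label{sec:test}

Let $\nu=n/4$ and $\kappa=\nu\tau^3$. We may assume that $\kappa\le\sqrt{\ell/n}$. Otherwise, decrease $\tau$ until equality holds, which changes $\cE_\tau$ to at most $\frac54$ times its former value. Only the categories in $I=\{i:q_i\ge\tau^3\}$ are used, and we reject if either of two tests rejects.

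\emph{The $\ell_1$ test} uses the empirical distance, as in \cite{dgpp}. With $\hat p$ the empirical distribution and $S=\sum_{i\in I}|\hat p_i-q_i|$, it rejects if $S>\E_0S+2\sqrt{\ell/n}$.

\emph{The sign test} detects many deviations that each lie below the noise level. Draw independent $N,N'\sim\Poi(\nu)$, and accept if $N+N'>n$. Otherwise let $Y_i$ and $Y_i'$ be the counts among the first $N$ and the next $N'$ observations. For $i\in I$ put
\[
\mu_i=\nu q_i,\qquad \sigma_i^2=\max\{1,\mu_i\},\qquad
\delta_i=\kappa^{1/3}\mu_i^{2/3}+\kappa\mu_i,\qquad \beta_i=\kappa\sigma_i^2/\delta_i .
\]
With $H_i(t)=\Pr(\Poi(t)>\mu_i)$, define
\[
U_i=\big(\mathbb I\{Y_i>\mu_i\}-H_i(\mu_i)\big)\big(\mathbb I\{Y_i'>\mu_i\}-H_i(\mu_i)\big),\qquad
W=\frac14\sum_{i\in I}\beta_iU_i,\qquad M=\sum_{i\in I}\delta_i .
\]
The test rejects if $W>\kappa M/8+2\ell$. Unlike the terms of a weighted $\chi^2$ statistic, the terms of $W$ are bounded, and this gives exponentially small errors. The analysis is in Appendix~\ref{app:mult}.

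\section{Testing H\"older Densities}\label{sec:holder}

When $s>2$, the null need not be roughly constant on the cells of a natural partition, and $(\star)$ serves to exclude this. We use instead the fact that H\"older functions are locally close to polynomials.
\begin{itemize}
\item \textbf{Upper bounding the critical radius:} The $L_1$ norm of a polynomial on a cube is controlled by its integrals over a fixed number of subcubes. Binning therefore preserves the distance from $p$ to $p_0$, although histograms approximate each of them poorly. For the uniform null this idea is in \cite{ingster87,aps}.
\item \textbf{Lower bounding the critical radius:} On at least one of these subcubes, the null stays above half of its average over the cube. We perturb it there.
\end{itemize}
Following \cite{bw}, define
\[
\gamma=\frac{2s}{3s+d},\qquad
T_\sigma(p_0)=\inf_{B:\,P_0(B)\ge1-\sigma}\Big(\int_Bp_0^\gamma\Big)^{1/\gamma}.
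\]
If $G$ is the quantile function of $p_0(Z)$ for $Z\sim P_0$, then $T_\sigma^\gamma=\int_\sigma^1G(u)^{\gamma-1}\,du$. Thus $T_\sigma$ is finite, continuous and decreasing on $(0,1]$, and $T_1=0$. For each $m>0$ there is therefore a unique solution $\rho=\rho_{s,L}(m)\in(0,1)$ of
\begin{equation}\label{eq:rho}
\rho=\Big(\frac{L^{d/(2s)}\,T_\rho(p_0)}{m}\Big)^{2s/(4s+d)} .
\end{equation}
It is nondecreasing in $L$. For $A\ge1$ it satisfies $\rho(m)\le\rho(m/A)\le\sqrt A\,\rho(m)$.

\begin{theorem}\label{thm:main}
Let $s>0$, $n\ge1$ and $p_0\in\cH(s,L)$, and put
\[
\epsilon^*=\min\Big\{1,\ \rho_{s,L}\big(n/\sqrt\ell\big)+\sqrt{\ell/n}\Big\}.
\]
Then $\epsilon_n(p_0,\cH(s,L))\le C\epsilon^*$, and this is attained by a test that uses only the counts in a finite partition of $\cX$. If $[p_0]_s\le\cint L$ for some $\cint<1$, then also $\epsilon_n(p_0,\cH(s,L))\ge c\,\epsilon^*$.
\end{theorem}

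\noindent\textbf{Remarks:}
\begin{itemize}
\item For $m\ge1$ we always have $\rho(m)\gtrsim m^{-2s/(4s+d)}\ge m^{-1/2}$; see \eqref{eq:floor}. For fixed $\alpha$ and $\zeta$ the theorem therefore says that $\epsilon_n\asymp\rho_{s,L}(n)$. This is the conjectured formula.
\item The upper and lower radii in \cite{bw} use two different truncation levels. This does not affect the order of the radius. Indeed, by monotonicity of $T_\sigma$, replacing $T_\rho$ by $T_{A\rho}$ in \eqref{eq:rho} gives a solution between $\rho$ and $\rho/A$.
\item The interior assumption $\cint<1$ is also made in \cite{bw,cc}.
\end{itemize}

\subsection{Examples}

In the first two examples, $p_0$ and $L$ are fixed, $[p_0]_s<L$, and $\ell/n\to0$. Constants may depend on $p_0$, $s$ and $L$.

\begin{example}[Light tails]
If $\int p_0^\gamma<\infty$, then $T_\sigma\to T_0<\infty$ as $\sigma\to0$, so
$\epsilon_n\asymp(\sqrt\ell/n)^{2s/(4s+d)}+\sqrt{\ell/n}$.
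This covers the uniform and Gaussian densities. It also covers $p_0(x)\propto x^2e^{-x^2/2}$, which violates $(\star)$ for every $L$ when $s>2$.
\end{example}

\begin{example}[Heavy tails and infinitely many zeros]
On $\R$, let $p_0(x)\propto(1+x^2)^{-(1+a)/2}\sin^2x$ with $0<a<(s+1)/(2s)$. For small $\sigma$ and $X=\sigma^{-1/a}$ we have $T_\sigma^\gamma\asymp X^{1-\gamma(1+a)}$. For the upper bound, take $B=[-CX,CX]$. For the lower bound, any eligible $B$ contains mass at least $\sigma$ in $[cX,2cX]$, where $p_0\lesssim X^{-1-a}$. Hence
\[
\epsilon_n\asymp\big(\sqrt\ell/n\big)^{\frac{2sa}{(2s+1)a+s+1}}+\sqrt{\ell/n}.
\]
\end{example}

\begin{example}[The interior assumption is needed]\label{ex:tent}
Let $\cX=\R$, $s=L=1$ and $p_0(x)=(1-|x|)_+$, so that $\rho(n)\asymp n^{-2/5}$. It is noted in \cite{cc} that the usual perturbations of this null leave the class. In fact the lower bound itself fails.

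For any $1$-Lipschitz density $p$, the function $p-p_0$ is nonincreasing on $[-1,0]$, nondecreasing on $[0,1]$ and nonnegative elsewhere. So $\{p<p_0\}$ is an interval. In terms of distribution functions, this gives $\|p-p_0\|_1\le4\|F-F_0\|_\infty$. Since $\Pr(\|\hat F-F\|_\infty>t)\le2e^{-2nt^2}$ \cite{massart}, the Kolmogorov--Smirnov test gives $\epsilon_n\lesssim\sqrt{\ell/n}$. Thus the rate $n^{-2/5}$ given for the spiky null in \cite{bw} requires a larger Lipschitz constant under the alternative.
\end{example}

\subsection{A dyadic partitioning scheme}

Cubes are half-open and contained in $\cX$. For a cube $Q$, write $h_Q$ for its side length and $|Q|$ for its volume, and put
\[
\bar p_Q=P_0(Q)/|Q|,\qquad w_Q=Lh_Q^{s+d}.
\]
Let $\osc_Rf=\sup_Rf-\inf_Rf$. The next two lemmas are proved in Appendix~\ref{app:tech}.

\begin{lemma}\label{lem:osc}
There are an integer $J\ge1$ and a number $K\ge2$, depending only on $k$ and $d$, with the following property. Divide a cube $Q$ into $2^{Jd}$ congruent subcubes, called its \emph{bins}. Then for every $f$ and every bin $R$,
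\[
\osc_Rf\le\frac1{4|Q|}\int_Q|f|+\frac K4\,[f]_s\,h_Q^s .
\]
\end{lemma}

For $\tau>0$ let $\omega(y)=\min\{y/K,\tau y^{2/3}\}$. Call a dyadic cube $Q$ \emph{admissible} if
\[
w_Q\le\omega(P_0(Q)),
\]
and let $\cP$ be the family of maximal admissible cubes. This is a variant of the recursive partition of \cite{bw}. It stops according to the mass of a cube, rather than the density at its center.

\begin{lemma}\label{lem:part}
Let $p_0\in\cH(s,L)$.
\begin{enumerate}
\item[(a)] The cubes of $\cP$ are disjoint and cover $\{p_0>0\}$. Each satisfies $w_Q\le\omega(P_0(Q))\le2^{s+d}w_Q$.
\item[(b)] On each $Q\in\cP$ we have $p_0\le C\bar p_Q$. Each $Q\in\cP$ has a bin $R_Q$ on which $p_0\ge\bar p_Q/2$.
\item[(c)] If $\tau^3=1/(m^2\rho(m))$, then $\sum_{Q\in\cP}w_Q\asymp\rho(m)$. If $\tau=1$, then $\sum_{Q\in\cP}w_Q\asymp1$.
\end{enumerate}
\end{lemma}

\subsection{Proof of Theorem~\ref{thm:main}}

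Write $\rho=\rho_{s,L}(n/\sqrt\ell)$.

\subsubsection{Proof of Lower Bound}\label{sec:lower}

\textbf{Preliminaries:} We use Ingster's random signs, together with the Jeffreys divergence as in \cite{kim}. The following lemma is proved in Appendix~\ref{app:tech}, and applies to multinomials as well.

\begin{lemma}\label{lem:mix}
Let $p_0$ be a density with respect to any $\sigma$-finite measure. Let $f_1,\dots,f_N$ have disjoint supports, with $\int f_j=0$ and $|f_j|\le p_0/2$, and put $x_j=n\int f_j^2/p_0$. There is a universal $c_0>0$ such that, if
\[
\sum_j\min\{x_j,x_j^2\}\le c_0\ell,
\]
then no level-$\alpha$ test has Type II error at most $\zeta$ at all the densities $p_0+\sum_j\eta_jf_j$, $\eta\in\{-1,1\}^N$.
\end{lemma}

Fix a nonzero $\psi\in C_c^\infty((0,1)^d)$ with $\int\psi=0$ and $|\psi|\le1$, and let $0<b\le1/2$ be a small constant. Given $\tau$, choose a finite $\cF\subset\cP$ with $\sum_{\cF}w_Q\ge\frac12\sum_{\cP}w_Q$. For $Q\in\cF$, let $z_Q$ be the lower corner of $R_Q$ and put
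\[
f_Q(x)=b\,Lh_Q^s\;\psi\Big(\frac{x-z_Q}{2^{-J}h_Q}\Big).
\]
Any two points lie in the supports of at most two of these functions. Hence $[\sum_Q\eta_Qf_Q]_s\le2b\,2^{Js}[\psi]_sL$ whenever all $|\eta_Q|\le1$. This is at most $(1-\cint)L$ for small $b$. By Lemma~\ref{lem:part}(b) and admissibility,
\begin{equation}\label{eq:bump}
|f_Q|\le\frac{2bw_Q}{P_0(Q)}\,p_0\le\frac{p_0}2,\qquad
\|f_Q\|_1=2^{-Jd}\|\psi\|_1\,bw_Q\le bw_Q .
\end{equation}
So all the perturbed densities lie in $\cH(s,L)$. Moreover,
\[
x_Q:=n\int f_Q^2/p_0\le2b^2y_Q,\qquad\text{where } y_Q=nw_Q^2/P_0(Q).
\]

\noindent\textbf{Final Steps:} First take $\tau^3=\ell/(n^2\rho)$. Admissibility gives $w_Q^3\le\tau^3P_0(Q)^2$, so by Lemma~\ref{lem:part}(c),
\begin{equation}\label{eq:y}
\sum_Qy_Q^2\le n^2\tau^3\sum_Qw_Q\le C\ell .
\end{equation}
For small $b$, Lemma~\ref{lem:mix} applies. Every alternative is at distance $\sum_\cF\|f_Q\|_1\gtrsim\rho$ from $p_0$, so $\epsilon_n\gtrsim\rho$.

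Next take $\tau=1$ and the single perturbation $f=t\sum_\cF f_Q$, where $t=\min\{1,\sqrt{\ell/n}\}$. Then $\|f\|_1\gtrsim t$. Since $w_Q\le P_0(Q)/2$, we have $n\int f^2/p_0\le b^2nt^2\le b^2\ell$. Lemma~\ref{lem:mix} with $N=1$ gives $\epsilon_n\gtrsim t$. \qed

\subsubsection{Proof of Upper Bound}\label{sec:upper}

Let $\cC$ be any finite family of disjoint dyadic cubes, and let $A_\infty=\cX\setminus\bigcup_{Q\in\cC}Q$. The bins of these cubes, together with $A_\infty$, partition $\cX$. Let $\phi(\cC,\tau)$ be the test of Theorem~\ref{thm:mult} applied to the counts in this partition. Define
\[
\Gamma(\cC,\tau)=P_0(A_\infty)+\sum_{Q\in\cC}\big(w_Q+\tau P_0(Q)^{2/3}\big)+\frac{\ell}{n^2\tau^3}+\sqrt{\frac\ell n}.
\]

\begin{lemma}\label{lem:bin}
If $p_0\in\cH(s,L)$, then both errors of $\phi(\cC,\tau)$ are at most $e^{-\ell}$ against all $p\in\cH(s,L)$ with $\|p-p_0\|_1\ge C\,\Gamma(\cC,\tau)$.
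\end{lemma}

\begin{proof}
Let $f=p-p_0$, so that $[f]_s\le2L$. Sum the inequality $\int_R|f|\le|\int_Rf|+|R|\osc_Rf$ over the bins of $Q$ and apply Lemma~\ref{lem:osc}. This gives
\[
\frac34\int_Q|f|\le\sum_R|P(R)-P_0(R)|+\frac K2w_Q .
\]
Let $q$ and $q'$ be the binned versions of $p_0$ and $p$. Since $\|f\|_1=2\int(p_0-p)_+$,
\[
\|f\|_1\le2P_0(A_\infty)+2\sum_{Q\in\cC}\int_Q|f|\le\frac83\|q'-q\|_1+2K\,\Gamma(\cC,\tau).
\]
Also $\cE_\tau(q)\le2^{Jd}\Gamma(\cC,\tau)$. For large $C$ we get $\|q'-q\|_1\ge C_1\cE_\tau(q)$, and Theorem~\ref{thm:mult} applies.
\end{proof}

Now take $\tau^3=\ell/(n^2\rho)$ and $\cC=\{Q\in\cP:P_0(Q)\ge\tau^3\}$. This family has at most $\tau^{-3}\le n^2$ members. By Lemma~\ref{lem:part},
\[
P_0(A_\infty)+\tau\sum_{Q\in\cC}P_0(Q)^{2/3}
=\sum_{Q\in\cP}\min\{P_0(Q),\tau P_0(Q)^{2/3}\}
\le K2^{s+d}\sum_{Q\in\cP}w_Q\lesssim\rho .
\]
Therefore
\begin{equation}\label{eq:Gamma}
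\Gamma(\cC,\tau)\lesssim\rho+\sqrt{\ell/n}.
\end{equation}
Lemma~\ref{lem:bin} and the trivial bound $\epsilon_n\le2$ complete the proof. \qed

\section{Discussion}

In total variation, the functional of Balakrishnan and Wasserman governs the local radius at every order of smoothness and every confidence level, and bins always suffice to attain it.

Three questions remain open. First, we do not characterize the radius for nulls on the boundary of the H\"older ball. Example~\ref{ex:tent} shows that a different formula is needed there. Second, we have not removed $(\star)$ from the results of \cite{cc} for $L_t$ distances with $t>1$. Third, our multinomial bound need not be sharp when one category carries almost all the mass. For a point mass, for instance, the radius does not grow as $\alpha\to0$.

\appendix

\section{Analysis of the Multinomial Test}\label{app:mult}

\subsection{Proof of Theorem~\ref{thm:mult}: upper bound}

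We use the notation of Section~\ref{sec:test}, and write $\cE=\cE_\tau(q)$. We may assume that $\ell\le n/12$, since otherwise $C_1\cE>2$ and there are no alternatives. A Chernoff bound then gives
\[
\Pr(N+N'>n)\le e^{-n/6}\le e^{-2\ell}.
\]
At this cost in the Type II error, we may analyze $W$ as if an infinite sample were available. The counts $Y_i,Y_i'$ are then independent $\Poi(\nu p_i)$ variables.

Let $\Delta_i=|p_i-q_i|$ and $D=\sum_{i\in I}\Delta_i$. Since $\sum_{i\notin I}q_i\le V_\tau(q)$,
\[
\|p-q\|_1=2\sum_i(q_i-p_i)_+\le2\cE+2D .
\]
Thus $D\ge(C_1/2-1)\cE$ under the alternative. Call $i\in I$ \emph{near} if $\Delta_i\le2\sqrt{q_i/n}$, or equivalently $\nu\Delta_i\le\sqrt{\mu_i}$. Let $D_0$ be the sum of $\Delta_i$ over the near categories.

\medskip\noindent\textbf{The $\ell_1$ test.}
Changing one observation changes $S$ by at most $2/n$. By McDiarmid's inequality, each one-sided deviation of $S$ from its mean exceeds $2\sqrt{\ell/n}$ with probability at most $e^{-2\ell}$. This bounds the size.

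Consider the difference $\E_p|\hat p_i-q_i|-\E_0|\hat p_i-q_i|$. A monotone coupling of the two binomials shows that it is always at least $-\Delta_i$. If $i$ is not near, it is at least $\Delta_i-\sqrt{q_i/n}\ge\Delta_i/2$. So, when $D_0\le D/5$,
\[
\E_pS-\E_0S\ge\tfrac12(D-D_0)-D_0\ge D/5\ge4\sqrt{\ell/n}
\]
for large $C_1$. In this case the Type II error is at most $e^{-2\ell}$.

\medskip\noindent\textbf{The sign test.}
Put $e_i=H_i(\nu p_i)-H_i(\mu_i)$. We claim that
\begin{equation}\label{eq:slope}
|e_i|\ge c_1\nu\Delta_i/\sigma_i\qquad\text{for near }i,\qquad\text{where } c_1=\tfrac12e^{-11/2}.
\end{equation}
Drop the index and let $j=\lfloor\mu\rfloor$, so that $H'(t)=e^{-t}t^j/j!$. If $\mu<1$, then $\nu p\le2$ and $H'\ge e^{-2}$ on $[0,2]$, which suffices. If $\mu\ge1$ and $|t-\mu|\le\sqrt\mu/2$, then $t\ge\mu/2$ and $|t-j|\le\frac32\sqrt\mu$. Hence
\[
\log\frac{H'(t)}{H'(j)}=j\log\frac tj-(t-j)\ge-\frac{(t-j)^2}t\ge-\frac92 .
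\]
Stirling's bound gives $H'(j)\ge1/(e\sqrt\mu)$. Integrating $H'$ between $\mu$ and $(\mu+\nu p)/2$, and using the monotonicity of $H$, proves \eqref{eq:slope}.

Next, $\E U_i=e_i^2$. Since $H_i(\mu_i)\le\min\{1,\mu_i\}=\mu_i/\sigma_i^2$,
\[
\E U_i^2\le\big(H_i(\mu_i)+|e_i|\big)^2\le2\mu_i^2/\sigma_i^4+2e_i^2 .
\]
For $i\in I$ we have $\mu_i\ge\kappa$. So $\delta_i\ge\max\{\kappa,\kappa\mu_i\}$, that is, $\beta_i\le1$. Also $\delta_i^3\ge\kappa\mu_i^2$, so $\beta_i^2\mu_i^2/\sigma_i^4\le\kappa\delta_i$. Using $e^x\le1+x+x^2$ for $|x|\le1$ and independence,
\[
\log\E e^{\pm W}\le\frac{\kappa M}8+\Big(\frac18\pm\frac14\Big)\sum_{i\in I}\beta_ie_i^2 .
\]
Under the null all $e_i$ vanish, so the size is at most $e^{-2\ell}$ by Markov's inequality. Under the alternative, \eqref{eq:slope} and the inequality $x^2/\delta\ge2x-\delta$ give $\sum_i\beta_ie_i^2\ge c_1^2\kappa(2\nu D_0-M)$. Hence
\[
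\Pr\big(W\le\kappa M/8+2\ell\big)\le\exp\Big(\frac{\kappa M}4+2\ell-\frac{c_1^2\kappa}8(2\nu D_0-M)\Big).
\]
Now $M\le\nu(V_\tau(q)+\kappa)\le\nu\cE$, and $\ell=16\kappa\nu\cdot\ell/(n^2\tau^3)\le16\kappa\nu\cE$. If $D_0>D/5$ and $C_1$ is large, the right side is therefore at most $e^{-2\ell}$.

\medskip
Both errors of the combined test are thus at most $2e^{-2\ell}\le e^{-\ell}/2$. Finally, reject exactly when the conditional probability of rejection given the counts exceeds $1/2$. This at most doubles the errors, and gives a nonrandomized function of the counts. \qed

\subsection{Proof of Theorem~\ref{thm:mult}: lower bound}

We perturb pairs of categories, as in \cite{paninski}. Discard the zero entries and sort so that $q_1\ge q_2\ge\cdots$. Choose $\tau$ with $V_\tau(q)=\ell/(n^2\tau^3)$, which is possible by continuity.

The function $v(y)=\min\{y,\tau y^{2/3}\}$ is increasing and subadditive, and $q_1\le\sum_{i\ge2}q_i$. Therefore
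\[
V_\tau(q)\le2\sum_{i\ge2}v(q_i)\le4\sum_jv(q_{2j}).
\]
Let $f_j$ equal $b\,v(q_{2j})$ at $2j-1$, its negative at $2j$, and zero elsewhere. Then $x_j\le2b^2n\,v(q_{2j})^2/q_{2j}$, so
\[
\sum_jx_j^2\le4b^4n^2\tau^3V_\tau(q)=4b^4\ell .
\]
For small $b$, Lemma~\ref{lem:mix} gives $\epsilon_n\gtrsim V_\tau(q)$.

Next let $t=\min\{1,\sqrt{\ell/n}\}$. Use the single perturbation equal to $btq_{2j}$ at $2j-1$ and to $-btq_{2j}$ at $2j$, for every $j$. Since $1/4\le\sum_jq_{2j}\le1/2$, its $\ell_1$ norm is at least $bt/2$ and it has $x_1\le b^2\ell$. So $\epsilon_n\gtrsim t$. The two bounds together give $\epsilon_n\gtrsim\min\{1,\cE_\tau(q)\}$. \qed

\section{Technical Results for H\"older Testing}\label{app:tech}

\subsection{Proof of Lemma~\ref{lem:osc}}

By Taylor's theorem, there is a polynomial $\pi$ of degree at most $k$ with $\sup_Q|f-\pi|\le C_0[f]_sh_Q^s$. All norms on the space of such polynomials are equivalent. Rescaling from the unit cube therefore gives
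\[
\sup_Q\|\nabla\pi\|_2\le\frac{C}{h_Q|Q|}\int_Q|\pi| .
\]
For large $J$, every bin then satisfies $\osc_R\pi\le\frac1{4|Q|}\int_Q|\pi|$. Replacing $\pi$ by $f$ on both sides costs at most $\frac94C_0[f]_sh_Q^s$. Take $K=\max\{2,9C_0\}$. \qed

\medskip
We record two consequences for $p_0\in\cH(s,L)$. The average of $p_0$ over a bin is at most $2^{Jd}\bar p_Q$, so
\begin{equation}\label{eq:sup}
\sup_Qp_0\le C(\bar p_Q+Lh_Q^s).
\end{equation}
Put $r=L^{-1/(s+d)}$ and $r_0=\|p_0\|_\infty^{-1/d}$. Applying \eqref{eq:sup} to dyadic cubes with $r/2<h_Q\le r$ gives $r\le C_2r_0$, where $C_2=C_2(k,d)\ge1$.

Further, $T_{1/2}^\gamma\ge\frac12\|p_0\|_\infty^{\gamma-1}$ and $2/\gamma=3+d/s$. If $\rho=\rho(m)\le1/2$, then \eqref{eq:rho} gives
\[
m^2\rho^{4+d/s}\ge2^{-(3+d/s)}(r_0/r)^{d(1+d/s)} .
\]
Consequently, for $m\ge1$,
\begin{equation}\label{eq:floor}
\rho(m)\gtrsim m^{-2s/(4s+d)},\qquad\text{and}\qquad
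\rho(m)\le\tfrac12\ \Longrightarrow\ r_0/m^2\le r\le C_2r_0 .
\end{equation}

\subsection{Proof of Lemma~\ref{lem:part}}

(a) If $p_0(x)>0$, then $P_0(Q)\sim p_0(x)h_Q^d$ as $Q$ shrinks to $x$. So all small dyadic cubes containing $x$ are admissible. An admissible cube has $w_Q\le1/K$, so it lies in a maximal one. The parent $\hat Q$ of a maximal cube $Q$ lies in $\cX$, because $[0,1)^d$ is not admissible when $L\ge1$. Since $\hat Q$ is not admissible,
\[
\omega(P_0(Q))\le\omega(P_0(\hat Q))<2^{s+d}w_Q .
\]

(b) Admissibility gives $Lh_Q^s\le\bar p_Q/K$, so the upper bound follows from \eqref{eq:sup}. By Lemma~\ref{lem:osc}, $p_0$ oscillates by at most $\bar p_Q/2$ on each bin. Let $R_Q$ be a bin on which its average is at least $\bar p_Q$.

(c) If $\tau=1$, then $\omega(y)=y/K$ on $[0,1]$, and the claim follows from (a).

Now let $\rho=\rho(m)$, $\tau^3=1/(m^2\rho)$ and $\theta=\rho\,T_\rho^{-\gamma}$. By \eqref{eq:rho}, $\theta^{3+d/s}=\tau^3L^{d/s}$. Hence $Q$ is admissible if and only if
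\[
Lh_Q^s\le\min\{\bar p_Q/K,\ \theta\bar p_Q^{\,\gamma}\}.
\]
The function $g(y)=\min\{y,\theta y^\gamma\}$ is concave and increasing, with $g(0)=0$. Fix $Q\in\cP$. By Jensen's inequality and the fact that $\hat Q$ is not admissible,
\[
\int_Qg(p_0)\le|\hat Q|\,g(\bar p_{\hat Q})\le K2^{s+d}w_Q .
\]
By (b),
\[
\int_Qg(p_0)\ge|R_Q|\,g(\bar p_Q/2)\ge2^{-Jd-1}w_Q .
\]
Thus $\sum_\cP w_Q\asymp\int g(p_0)$. Finally,
\[
\int g(p_0)=\min_B\Big\{P_0(B^c)+\theta\int_Bp_0^\gamma\Big\}.
\]
This is at most $\rho+\theta T_\rho^\gamma=2\rho$. It is also at least $\rho$, because every $B$ has either $P_0(B^c)>\rho$ or $\theta\int_Bp_0^\gamma\ge\theta T_\rho^\gamma=\rho$. \qed

\subsection{Proof of Lemma~\ref{lem:mix}}

Give $\eta$ the uniform distribution. Let $\cJ_m$ be the Jeffreys divergence, the sum of the two Kullback--Leibler divergences, between the null and the mixture for a sample of size $m$. If a test as in the statement existed, then data processing would give, as in \cite[Theorem 2.1]{kim},
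\[
\cJ_n\ge(1-\alpha-\zeta)\log\frac{(1-\alpha)(1-\zeta)}{\alpha\zeta}\ge\frac14\Big(\ell-\log\frac83\Big)\ge\frac\ell8 .
\]
The sequence $\cJ_m$ is nondecreasing, and $\Pr(\Poi(n)\ge n)\ge1/2$. So $\cJ_n$ is at most twice the divergence for a sample of size $\Poi(n)$. For such a sample, the observations in the supports of the different $f_j$ are independent under both laws, and the divergence is a sum over $j$. It suffices to bound the $j$th term, say $\cJ$, by $C\min\{x_j,x_j^2\}$.

Write $u=f_j/p_0$ and $x=x_j$. Since $\int up_0=0$, the likelihood ratio on the support of $f_j$ is
\[
\Lambda=\tfrac12(\Lambda_++\Lambda_-),\qquad\Lambda_\pm=\prod_i\big(1\pm u(Z_i)\big),
\]
and $\cJ=\E_0[(\Lambda-1)\log\Lambda]$. By convexity,
\[
\cJ\le\frac n2\int p_0\,u\log\frac{1+u}{1-u}\le2x .
\]
This settles the case $x\ge1$.

Suppose that $x\le1$. We have $(\Lambda-1)\log\Lambda\le(\Lambda-1)^2\Lambda^{-1/2}$. Also, since $|u|\le1/2$,
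\[
\Lambda^{-1/2}\le(\Lambda_+\Lambda_-)^{-1/4}\le\prod_i\big(1+u(Z_i)^2\big).
\]
Hence $\cJ\le e^x\,\tilde\E(\Lambda-1)^2$, where $\tilde\E$ refers to a Poisson process with intensity $n(1+u^2)p_0$. Put
\[
A=n\int u^3p_0,\qquad B=n\int u^2(1+u^2)p_0 ,
\]
so that $|A|\le x/2$ and $0\le B\le5x/4$. The generating functional of the Poisson process gives $\tilde\E\Lambda_\pm=e^{\pm A}$, $\tilde\E\Lambda_\pm^2=e^{B\pm2A}$ and $\tilde\E\Lambda_+\Lambda_-=e^{-B}$. Therefore
\[
\tilde\E(\Lambda-1)^2=\tfrac12e^B(\cosh2A-1)+(\cosh B-1)-2(\cosh A-1)\le Cx^2 . \qquad\qed
\]

\section{Adapting to Unknown Parameters}\label{app:adapt}

For Lipschitz densities with unknown $L$, the adaptive test of \cite{bw} has effective sample size $n/\log n$. In the classical homogeneous problems with unknown $s$, the optimal value is $n/\sqrt{\log\log n}$ \cite{spokoiny,ingster00}. We show that this is the answer at every null.

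\begin{theorem}\label{thm:adapt}
Let $n\ge3$ and $\ell^*=\ell+\log\log n$.
\begin{enumerate}
\item[(i)] For every bounded density $p_0$ there is a level-$\alpha$ test, depending only on $p_0,n,\alpha,\zeta$, with the following property. For all $s$ and $L$ with $p_0\in\cH(s,L)$, its Type II error is at most $\zeta$ at every $p\in\cH(s,L)$ with
\[
\|p-p_0\|_1\ge C\Big(\rho_{s,L}\big(n/\sqrt{\ell^*}\big)+\sqrt{\ell^*/n}\Big).
\]
\item[(ii)] Let $s,a>0$, $\cint<1$ and $n\ge n_0(s,d,a,\cint)$. Let $p_0\in\cH(s,\cint L_0)$. For every test of level $1/4$, there are $L\in[L_0,n^aL_0]$ and $p\in\cH(s,L)$ such that
\[
\|p-p_0\|_1\ge c\,\rho_{s,L}\big(n/\sqrt{\log\log n}\big)
\]
and the Type II error at $p$ exceeds $1/2$.
\end{enumerate}
\end{theorem}

\noindent\textbf{Remark:} For fixed $\alpha$ and $\zeta$, the term $\sqrt{\ell^*/n}$ is negligible by \eqref{eq:floor}, so the two parts match. The loss in (ii) occurs even when $s$ is known.

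\subsection{Proof of the upper bound}

We use a Bonferroni correction over a grid. With $r=L^{-1/(s+d)}$ we have $w_Q=(h_Q/r)^{s+d}$. Write $\Gamma_{s,r}$ for the corresponding function $\Gamma$.

For each integer $k\ge0$, let $\mathcal G_k$ be the set of pairs $(s',r')$ with
\[
s'\in\Big\{k+\frac j{\lceil\log n\rceil}:1\le j\le\lceil\log n\rceil\Big\},\qquad
r'\in\{2^jr_0:j\in\mathbb Z\}\cap[r_0/n^2,\,2C_2r_0].
\]
Then $|\mathcal G_k|\lesssim\log^2n$. For this $k$, replace $\ell$ throughout by $\ell_k=\ell+\log(2^{k+1}|\mathcal G_k|)$, which satisfies $\ell_k\lesssim\ell^*$.

For each point of $\mathcal G_k$, choose $(\cC',\tau')$ that minimizes $\Gamma_{s',r'}$, up to a factor $2$, subject to $|\cC'|\le n^2$. Reject if any of the tests $\phi(\cC',\tau')$ rejects. The level is at most $\sum_k|\mathcal G_k|e^{-\ell_k}=e^{-\ell}\le\alpha$.

Now let $p_0\in\cH(s,L)$ with $k<s\le k+1$, and put $\delta=\rho_{s,L}(n/\sqrt{\ell_k})+\sqrt{\ell_k/n}$. We may assume that $\delta$ is below a small constant, since otherwise there are no alternatives. By \eqref{eq:floor}, some grid point has $s\le s'\le s+1/\log n$ and $r\le r'\le2r$.

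The pair $(\cC,\tau)$ in \eqref{eq:Gamma} has $|\cC|\le n^2$ and $\Gamma_{s,r}(\cC,\tau)\le C\delta\le1/2$. Its cubes thus have $h_Q\le r$, which implies $\Gamma_{s',r'}(\cC,\tau)\le\Gamma_{s,r}(\cC,\tau)$. Hence
\[
\Gamma_{s',r'}(\cC',\tau')\le2C\delta\le1 .
\]
Every $Q\in\cC'$ therefore has $w'_Q:=(h_Q/r')^{s'+d}\le1$. Since $(s+d)/(s'+d)\ge1-1/\log n$,
\[
w_Q\le2^{s+d}(w_Q')^{(s+d)/(s'+d)}\le2^{s+d}e^3\max\{w_Q',n^{-3}\}.
\]
Summing over at most $n^2$ cubes gives $\Gamma_{s,r}(\cC',\tau')\lesssim\delta+1/n\lesssim\delta$. Lemma~\ref{lem:bin} completes the proof. \qed

\subsection{Proof of the lower bound}

Let $\lambda=\log\log n$ and $M=\lfloor a\log n/\lambda\rfloor$, and put $L_j=L_0(\log n)^j$ for $1\le j\le M$. For each $j$, carry out the first construction of Section~\ref{sec:lower} with $L=L_j$ and with $\lambda$ in place of $\ell$. Denote the resulting objects by $\tau_j,\omega_j,\cP_j,\cF_j$. The alternatives lie in $\cH(s,L_j)$ and have the required separation. Let $\Lambda_j$ be the likelihood ratio of their uniform mixture, based on $n$ observations.

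For two such mixtures, with perturbations $f_\eta$ and $f'_{\eta'}$ and independent signs,
\begin{equation}\label{eq:second}
\E_0\Lambda_i\Lambda_j=\E_{\eta,\eta'}\Big(1+\int\frac{f_\eta f'_{\eta'}}{p_0}\Big)^n
\le\E_{\eta,\eta'}\exp\Big(n\int\frac{f_\eta f'_{\eta'}}{p_0}\Big).
\end{equation}
When $i=j$, the inequality $\cosh x\le e^{x^2/2}$ and \eqref{eq:y} give, for small $b$,
\[
\E_0\Lambda_j^2\le\exp(Cb^4\lambda)\le\sqrt{\log n}.
\]

Let $i<j$. Since $\rho$ is nondecreasing in $L$, we have $\tau_j\le\tau_i$. So every $Q'\in\cP_j$ satisfies
\[
L_ih_{Q'}^{s+d}\le\omega_i(P_0(Q'))/\log n .
\]
Thus $Q'$ is admissible for $L_i$, and it lies in a unique $Q\in\cP_i$. Combining the last display with Lemma~\ref{lem:part}(a) for $Q$ gives $h_{Q'}\le2(\log n)^{-1/(s+d)}h_Q$. By Lemma~\ref{lem:part}(b),
\[
P_0(Q')/P_0(Q)\le\xi:=C(\log n)^{-d/(s+d)} .
\]

For $Q'\in\cF_j$ put $g_{Q'}=n\int f_Qf'_{Q'}/p_0$, which is zero if $Q\notin\cF_i$. The exponent in \eqref{eq:second} equals $\sum_{Q'}\eta_Q\eta'_{Q'}g_{Q'}$, and the products $\eta_Q\eta'_{Q'}$ are independent random signs. Hence
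\[
\E_0\Lambda_i\Lambda_j\le\exp\Big(\frac12\sum_{Q'}g_{Q'}^2\Big).
\]
By \eqref{eq:bump}, $g_{Q'}^2\le4b^4\,y_Q\,y_{Q'}\,P_0(Q')/P_0(Q)$, where $y_Q$ is computed with $L_i$ and $y_{Q'}$ with $L_j$. The Cauchy--Schwarz inequality and \eqref{eq:y} now give
\[
\sum_{Q'}g_{Q'}^2\le4b^4\Big(\sum_{Q'}y_{Q'}^2\Big)^{1/2}
\Big(\sum_Qy_Q^2\sum_{Q'\subset Q}\frac{P_0(Q')^2}{P_0(Q)^2}\Big)^{1/2}\le C\lambda\sqrt\xi .
\]

The average $\bar\Lambda=M^{-1}\sum_j\Lambda_j$ therefore satisfies
\[
\E_0\bar\Lambda^2\le\frac{\sqrt{\log n}}M+e^{C\lambda\sqrt\xi}=1+o(1),
\]
uniformly in $p_0$ and $L_0$. So the mixture of all these alternatives is within $o(1)$ of the null in total variation. Under this mixture, every test of level $1/4$ accepts with probability at least $3/4-o(1)$. For $n\ge n_0$ this exceeds $1/2$, and the same then holds at one of the alternatives. \qed

\end{document}
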